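\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of Viola's Resolvent Estimate]
{A Short Proof of Viola's Resolvent Estimate for Operators with Double Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10 (primary), 35P15 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of J.~Viola's polynomial resolvent bound for non-selfadjoint
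semiclassical operators with an elliptic doubly characteristic point. The operator is
compared globally with its quadratic approximation at one negative value of the spectral
parameter, and a Neumann series carries the comparison into the pseudospectrum.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Earlier Bounds on the Resolvent}

Let $q$ be a complex quadratic form on $\R^{2d}$ with positive definite real part. Its
semiclassical Weyl quantization $Q$ has discrete spectrum, which was computed by
J.~Sj\"ostrand \cite{Sj74}. If $q$ is the leading Taylor term of a symbol $p$ at the only zero
of $\re p$, then $Q$ serves as a model for $P=p^w(x,hD_x)$. In particular,
$(P-h\zeta)^{-1}=\BigO(h^{-1})$ for $\zeta$ in a fixed compact set disjoint from
$\Spec q^w(x,D_x)$. This estimate essentially goes back to \cite{Sj74}. Versions for
non-elliptic $q$ are due to F.~H\'erau, J.~Sj\"ostrand, and C.~Stolk \cite{HSS}, to M.~Hitrik
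and K.~Pravda-Starov \cite{HPS}, and recently to S.~Malkov \cite{Ma}. On the other hand, when
$Q$ is not normal, its resolvent outgrows every power of $h^{-1}$ at interior points of the
range of $q$; see \cite{PS} and \cite{DSZ}.

J.~Viola \cite{Vi12} proved that a polynomial bound on $(P-z)^{-1}$ persists when $|z|/h$ grows
logarithmically. His proof has two parts. First, the resolvent of $Q$ is bounded through a
Fredholm determinant, which is estimated from below with Jensen's formula and Harnack's
inequality. Second, the bound is transferred to $P$ on the FBI--Bargmann side, by gluing a
rescaled local estimate to an exterior estimate as in \cite{HSS} and \cite{HPS}. The later works
\cite{Vi13} and \cite{Ma} on non-elliptic $q$ also follow this scheme of gluing, and it is
remarked in \cite{Vi13} that the denominator in \eqref{ef} below can be removed. For $Q$ itself,
sharp bounds were obtained by M.~Hitrik, J.~Sj\"ostrand, and J.~Viola \cite{HSV} from a normal
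form in a Bargmann space.

Here we shorten both parts of the proof in \cite{Vi12}. The determinant is estimated one factor
at a time. The transfer to $P$ rests on the single inequality
\begin{equation}\label{eKey}
  \|(P+t)^{-1}-(Q+t)^{-1}\|\le Ct^{-1/2},\qquad t\ge C_0h,
\end{equation}
which follows from Taylor's formula and the sharp G\aa rding inequality. The argument needs no
FBI transform, no cutoff functions, and no description of the spectrum of $Q$.

The theorem, the scale $hf(h)$, and the use of a determinant to bound the resolvent of $Q$ are
taken from \cite{Vi12}. The Weierstrass factor in Section \ref{sGeneral} is the classical device
behind Carleman's inequality in Schatten classes \cite[Section XI.9]{DS}. Factor-by-factor lower
bounds on determinants are also known; see O.~Bandtlow and A.~G\"uven
\cite[Proposition 3.1]{BG}. Passing spectral information through resolvent convergence is a
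standard method \cite[Chapter IV]{Ka}. Our contribution is the estimate \eqref{eKey}, for which
we know of no earlier reference, and the way it is combined with these tools.

\subsection{Assumptions on the Symbol}\label{sHyp}

We write $X=(X_1,\dots,X_{2d})=(x,\xi)$, and $S(1)$ denotes the smooth functions on $\R^{2d}$
which are bounded together with all their derivatives. As in \cite{Vi12}, we fix $p\in S(1)$
such that
\[
  \re p(X)>0\ \text{ for }X\neq0,\qquad \liminf_{|X|\to\infty}\re p(X)>0,\qquad
  p(0)=0,\qquad p'(0)=0,
\]
and such that $q(X)=\frac12p''(0)X\cdot X$ has positive definite real part. It follows that, for
some $c>0$,
\begin{equation}\label{eLower}
  \re p(X)\ge c\min(|X|^2,1),\qquad X\in\R^{2d}.
\end{equation}

For $0<h\le1$, the Weyl quantization of a symbol $a$ is
\[
  a^wu(x)=\frac1{(2\pi h)^d}\iint e^{\frac ih(x-y)\cdot\xi}\,
  a\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi .
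\]
Thus $Z_j:=X_j^w$ runs through the operators $x_1,\dots,x_d,hD_{x_1},\dots,hD_{x_d}$. We set
\[
  P=p^w,\qquad Q=q^w,\qquad H=\sum_{j=1}^{2d}Z_j^2 .
\]
The harmonic oscillator $H$ is selfadjoint on $\Dom=\{u\in L^2(\R^d):Hu\in L^2(\R^d)\}$. It has
the Schwartz space $\Sch$ as a core, and an orthonormal eigenbasis with eigenvalues
$h(2|\alpha|+d)$, $\alpha\in\mathbb{N}_0^d$. As in \cite{Vi12}, the domain of $Q$ is $\Dom$.
Unmarked norms are Hilbert space norms or the associated operator norms. The positive constants
$c$ and $C$ may change from line to line, and they never depend on $h$, $t$, $z$, or $\delta$.

\subsection{Main Theorem and Outline}

Given $\gamma>0$ and $C'>0$, put
\begin{equation}\label{ef}
  f(h)=\frac{\gamma^{1/d}}{C'}\left(\frac{\log\frac1h}{\log\log\frac1h}\right)^{1/d}.
\end{equation}

\begin{theorem}\label{tMain}
Let $p$ be as in Subsection \ref{sHyp}. There is a constant $C'>0$, depending only on $q$, with
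the following property. For every $\gamma\in(0,1/2)$ there is $h_0>0$ such that, whenever
$0<h\le h_0$ and
\[
  |z|\le hf(h),\qquad \dist(z,\Spec Q)\ge hf(h)^{(1-d)/2},
\]
the operator $P-z$ is invertible on $L^2(\R^d)$ and
\[
  \|(P-z)^{-1}\|\le h^{-1-\gamma}.
\]
\end{theorem}

This contains Theorem 1.1 of \cite{Vi12}, which is stated for $\gamma\in(0,1/8)$.

Section \ref{sGeneral} gives a resolvent bound for compact operators, and Section \ref{sQuad}
applies it to a multiple of $(Q+t)^{-1}$. We prove \eqref{eKey} in Section \ref{sCompare} and
the theorem in Section \ref{sProof}. Appendix \ref{sApp} proves the standard elliptic estimates
for $Q$. The results we quote are textbook facts, and each is stated where it is used.

\section{A General Upper Bound on Resolvents}\label{sGeneral}

For a compact operator $B$ on a Hilbert space, let $\|B\|_n$ be the $\ell^n$ norm of its
singular values. Multiplying $B$ by a bounded operator $A$ increases this norm by a factor of at
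most $\|A\|$, and H\"older's inequality gives $\|B^n\|_1\le\|B\|_n^n$ \cite[Chapter 2]{Si}. If
$\|T\|_1<\infty$, if $1\notin\Spec T$, and if $\tau_j$ are the nonzero eigenvalues of $T$
repeated according to algebraic multiplicity, then
\begin{equation}\label{eDet}
  \sum_j|\tau_j|\le\|T\|_1,\qquad \|(1-T)^{-1}\|\le e^{\|T\|_1}\prod_j|1-\tau_j|^{-1}.
\end{equation}
The first inequality is Weyl's \cite[Chapter 1]{Si}. The second is the determinant bound
\cite[Theorems VII.6.1 and X.1.1]{GGK}, which is also the starting point in \cite{Vi12}.

\begin{proposition}\label{pGeneral}
Let $n\ge2$ be an integer, let $N\ge1$, and let $0<\delta\le1/2$. If $B$ is a compact operator
with
\[
  \|B\|\le2,\qquad \|B\|_n^n\le N,\qquad \dist(1,\Spec B)\ge\delta,
\]
then $\|(1-B)^{-1}\|\le\delta^{-CN}$, where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $g(\zeta)=\sum_{k=1}^{n-1}\zeta^k/k$. The function $1-(1-\zeta)e^{g(\zeta)}$ vanishes at $0$
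and has derivative $\zeta^{n-1}e^{g(\zeta)}$, so it equals $\zeta^nG(\zeta)$ with $G$ entire.
Since $\|B\|\le2$, the operator $T=B^nG(B)$ satisfies
\[
  \|T\|_1\le CN,\qquad 1-T=(1-B)e^{g(B)}.
\]
By the spectral mapping theorem, each $\tau\in\Spec T$ obeys
$|1-\tau|\ge\eta:=e^{-g(2)}\delta$. As $\eta\le1/2$, it follows that
\[
  |1-\tau|\ge\eta^{2|\tau|}.
\]
Indeed, $\eta\ge\eta^{2|\tau|}$ if $|\tau|\ge1/2$, while convexity gives
$1-|\tau|\ge4^{-|\tau|}\ge\eta^{2|\tau|}$ if $|\tau|\le1/2$. Therefore \eqref{eDet} yields
\[
  \|(1-B)^{-1}\|\le e^{g(2)}\|(1-T)^{-1}\|\le e^{g(2)}\big(e\eta^{-2}\big)^{\|T\|_1}.
\]
The right side is at most $\delta^{-CN}$, because $\delta\le1/2$ and $N\ge1$.
\end{proof}

\section{Estimates for the Quadratic Operator}\label{sQuad}

All constants in this section depend only on $q$. The following lemma is proved in Appendix
\ref{sApp}.

\begin{lemma}\label{lElliptic}
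For $t\ge h$, the operator $Q+t:\Dom\to L^2(\R^d)$ is bijective, and for all $j,k$,
\[
  \|(Q+t)^{-1}\|\le t^{-1},\qquad \|Z_j(Q+t)^{-1}\|\le Ct^{-1/2},\qquad
  \|Z_jZ_k(Q+t)^{-1}\|\le C.
\]
\end{lemma}

Since $Q-z=(1-B)(Q+t)$ with
\begin{equation}\label{eB}
  B=(z+t)(Q+t)^{-1},
\end{equation}
the next proposition is a bound on the resolvent of $Q$.

\begin{proposition}\label{pQuad}
There is a constant $C_1$ such that, if $t\ge h$, $0<\delta\le1/2$, $|z|\le t$, and
$\dist(z,\Spec Q)\ge\delta t$, then $1-B$ is invertible and
\[
  \|(1-B)^{-1}\|\le\delta^{-C_1(t/h)^d}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lElliptic}, $\|B\|\le2$, and $B$ is the product of $t(H+t)^{-1}$ and an operator
of norm at most $C$. Hence $B$ is compact, and
\[
  \|B\|_{d+1}^{d+1}
  \le C\sum_{\alpha\in\mathbb{N}_0^d}\Big(1+\frac ht(2|\alpha|+d)\Big)^{-d-1}
  \le C\int_{\R^d}\Big(1+\frac ht|y|\Big)^{-d-1}dy\le C\Big(\frac th\Big)^d.
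\]
Every nonzero $\beta\in\Spec B$ is an eigenvalue, so $\beta=(z+t)/(\lambda+t)$ for some
eigenvalue $\lambda$ of $Q$. Then
\[
  |1-\beta|=\frac{|\lambda-z|}{|\lambda+t|}\ge\frac{|\lambda-z|}{|\lambda-z|+2t}
  \ge\frac{\delta}{\delta+2}\ge\delta^3 .
\]
Now apply Proposition \ref{pGeneral} with $n=d+1$ and with $\delta^3$ in place of $\delta$.
\end{proof}

\section{Comparison of the Full and Quadratic Operators}\label{sCompare}

We use the following facts from the Weyl calculus; see \cite[Chapter 7]{DiSj} or
\cite[Chapter 4]{Zw}. For $a,b\in S(1)$ and $h$ small, we have $(a^w)^*=\bar a^{\,w}$, and in
operator norm $a^w=\BigO(1)$ and $a^wb^w=(ab)^w+\BigO(h)$. If $a\ge0$, the sharp G\aa rding
inequality states that $\langle a^wu,u\rangle\ge-Ch\|u\|^2$. Finally, with
$\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, integration by parts
gives the exact identity
\begin{equation}\label{eLinear}
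  (aX_j)^w=a^wZ_j+\frac{ih}2\{a,X_j\}^w\quad\text{on }\Sch,
\end{equation}
for $a$ in $S(1)$ or a polynomial multiple of such a symbol.

\begin{proposition}\label{pCompare}
There are constants $C_0,C_2\ge1$ such that, for $h$ sufficiently small and $t\ge C_0h$, the
operator $P+t$ is invertible and
\[
  \|(P+t)^{-1}\|\le2t^{-1},\qquad \|(P+t)^{-1}-(Q+t)^{-1}\|\le C_2t^{-1/2}.
\]
\end{proposition}

The idea is to write $p-q$ as a quadratic form with coefficients of size $\BigO(\sqrt{\re p})$.
The resolvent of $P$ absorbs the coefficients, and the resolvent of $Q$ absorbs the quadratic
monomials.

\begin{proof}
By Taylor's formula,
\begin{equation}\label{eTaylor}
  p-q=\sum_{j,k}a_{jk}X_jX_k,\qquad
  a_{jk}(X)=\int_0^1(1-s)\big(\partial_j\partial_kp(sX)-\partial_j\partial_kp(0)\big)\,ds .
\end{equation}
The coefficients $a_{jk}=a_{kj}$ lie in $S(1)$ and vanish at $0$, so
$|a_{jk}|\le C\min(|X|,1)$. By \eqref{eLower}, the symbol $\re p-c\sum|a_{jk}|^2$ is nonnegative
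for some $c>0$. We apply the sharp G\aa rding inequality to it and use
$(|a_{jk}|^2)^w=a_{jk}^w(a_{jk}^w)^*+\BigO(h)$. If $C_0$ is large and $t\ge C_0h$, this gives
\begin{equation}\label{eGarding}
  \re\langle(P+t)u,u\rangle\ge\frac t2\|u\|^2+c\sum_{j,k}\|(a_{jk}^w)^*u\|^2,
  \qquad u\in L^2(\R^d).
\end{equation}
The left side also equals $\re\langle(P^*+t)u,u\rangle$. Hence $P+t$ and its adjoint are both
bounded below by $t/2$, so $P+t$ is invertible with $\|(P+t)^{-1}\|\le2/t$. For
$u=(P^*+t)^{-1}v$, the left side of \eqref{eGarding} is at most $2\|v\|^2/t$. Thus
$\|(a_{jk}^w)^*(P^*+t)^{-1}\|\le Ct^{-1/2}$, and taking adjoints,
\begin{equation}\label{eGain}
  \|(P+t)^{-1}a_{jk}^w\|\le Ct^{-1/2}.
\end{equation}

Next we quantize \eqref{eTaylor}. For $a\in S(1)$, repeated use of \eqref{eLinear} gives
\[
  (aX_jX_k)^w=a^wZ_jZ_k+\frac{ih}2\Big(\{a,X_j\}^wZ_k+\{a,X_k\}^wZ_j+\{X_j,X_k\}a^w\Big)
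  -\frac{h^2}4\{\{a,X_k\},X_j\}^w .
\]
Take $a=a_{jk}$ and sum over $j$ and $k$. The terms $\{X_j,X_k\}a_{jk}^w$ cancel, since $a_{jk}$
is symmetric in $j,k$ and $\{X_j,X_k\}$ is antisymmetric. We obtain
\begin{equation}\label{eFactor}
  P-Q=\sum_{j,k}a_{jk}^wZ_jZ_k+h\sum_jb_j^wZ_j+h^2b_0^w,
\end{equation}
with $b_0,\dots,b_{2d}\in S(1)$ independent of $h$. This holds on $\Sch$, and therefore on
$\Dom$ by density. We insert \eqref{eFactor} into the resolvent identity
\[
  (Q+t)^{-1}-(P+t)^{-1}=(P+t)^{-1}(P-Q)(Q+t)^{-1}.
\]
By \eqref{eGain} and Lemma \ref{lElliptic}, the three terms of \eqref{eFactor} contribute at
most $Ct^{-1/2}$, $Cht^{-3/2}$, and $Ch^2t^{-2}$ to the norm. Each of these is at most
$Ct^{-1/2}$, because $h\le\min(t,1)$.
\end{proof}

\section{Proof of the Theorem}\label{sProof}

With $C_1$ from Proposition \ref{pQuad}, choose any $C'$ such that $(C')^d\ge(d+1)C_1/2$. Fix
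$\gamma\in(0,1/2)$, write $f=f(h)$, and set
\[
  t=hf,\qquad \delta=f^{-(d+1)/2}.
\]
The hypotheses on $z$ then read $|z|\le t$ and $\dist(z,\Spec Q)\ge\delta t$. For $h$ small we
have $\max(C_0,4)\le f\le\log\frac1h$, so Propositions \ref{pQuad} and \ref{pCompare} both
apply. By the first of them and \eqref{ef}, the operator $B$ in \eqref{eB} satisfies
\begin{equation}\label{eBbound}
  \|(1-B)^{-1}\|\le\exp\Big(\frac{d+1}2\,C_1f^d\log\log\frac1h\Big)\le h^{-\gamma}.
\end{equation}
By the second, the operator $\tilde B=(z+t)(P+t)^{-1}$ satisfies
\[
  \|\tilde B-B\|\le2C_2(hf)^{1/2}\le\tfrac12h^\gamma
\]
for $h$ small, since $\gamma<1/2$. A Neumann series now shows that $1-\tilde B$ is invertible,
with $\|(1-\tilde B)^{-1}\|\le2h^{-\gamma}$. Therefore $P-z=(1-\tilde B)(P+t)$ is invertible,
and
\[
  \|(P-z)^{-1}\|\le\frac2t\cdot2h^{-\gamma}=\frac4f\,h^{-1-\gamma}\le h^{-1-\gamma}.
\]
None of the smallness conditions on $h$ involves $z$, so Theorem \ref{tMain} is proved. \qed

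\begin{remark}
Proposition \ref{pQuad} is used only to obtain \eqref{eBbound}. A sharper estimate for $Q$
therefore enlarges the region, as was anticipated in \cite[Section 2]{Vi12}. For instance, $Q$
is unitarily equivalent to $t\,q^w(x,f^{-1}D_x)$. Under our conditions on $z$, the estimate of
\cite[Theorem 1.1]{HSV} with semiclassical parameter $1/f$ gives
$\|(Q-z)^{-1}\|\le Ct^{-1}e^{Cf\log f}$ for $f$ large. Since $(1-B)^{-1}=1+(z+t)(Q-z)^{-1}$,
the argument above then proves Theorem \ref{tMain} with both exponents $1/d$ in \eqref{ef}
replaced by $1$.
\end{remark}

\appendix

\section{Elliptic Estimates for Quadratic Operators}\label{sApp}

Lemma \ref{lElliptic} is well known; compare \cite{Sj74} and \cite[Appendix B]{Vi12}. We include
the usual commutator argument.

\begin{proof}[Proof of Lemma \ref{lElliptic}]
For $0\le s\le1$, let $q_s=(1-s)|X|^2+sq$ and $Q_s=q_s^w$. All constants below are uniform in
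$s$. For a small $c>0$, the form $\re q_s-c|X|^2$ is a sum of squares of real linear forms
$\ell$. We have $(\ell^2)^w=(\ell^w)^2$, and both $\ell^w$ and $(\im q_s)^w$ are symmetric.
Hence
\begin{equation}\label{eCoercive}
  c\sum_j\|Z_ju\|^2+t\|u\|^2\le\re\langle(Q_s+t)u,u\rangle,\qquad u\in\Sch .
\end{equation}
With $v=(Q_s+t)u$, this gives
\begin{equation}\label{eFirst}
  \|u\|\le t^{-1}\|v\|,\qquad \sum_j\|Z_ju\|^2\le Ct^{-1}\|v\|^2 .
\end{equation}
Now apply \eqref{eCoercive} to $Z_ku$ and sum over $k$. We have
$(Q_s+t)Z_ku=Z_kv+[Q_s,Z_k]u$, and the commutator is $h$ times a linear combination of the
$Z_j$. Using \eqref{eFirst} and $h\le t$, we find
\[
  c\sum_{j,k}\|Z_jZ_ku\|^2\le\re\langle v,Hu\rangle+Ch\sum_j\|Z_ju\|^2
  \le\|v\|\sum_k\|Z_k^2u\|+C\|v\|^2 ,
\]
and consequently
\begin{equation}\label{eSecond}
  \|Z_jZ_ku\|\le C\|v\| .
\end{equation}

The case $s=0$ shows that $Z_j$ and $Z_jZ_k$, and hence all $Q_s$, are bounded from $\Dom$ with
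the graph norm of $H$ to $L^2(\R^d)$. So \eqref{eFirst} and \eqref{eSecond} extend to $u\in\Dom$
by density. In particular, $\|(H+t)u\|\le C\|(Q_s+t)u\|$ on $\Dom$, uniformly in $s$. By a
Neumann series, bijectivity of $Q_s+t:\Dom\to L^2(\R^d)$ therefore implies that of $Q_{s'}+t$
whenever $|s'-s|$ is below a fixed positive number. Since $Q_0+t=H+t$ is bijective, so is
$Q_1+t=Q+t$. The stated bounds are \eqref{eFirst} and \eqref{eSecond} with $s=1$.
\end{proof}

\end{document}
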